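\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,ytableau}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\SBK}{\mathcal{SBK}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\two}{\mathtt{2}}
\newcommand{\ind}[1]{\llbracket #1\rrbracket}
\ytableausetup{smalltableaux}

\title{The kernel of the cactus group action on shifted tableau crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

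\begin{document}

\begin{abstract}
Rodrigues showed that the cactus group $J_n$ acts on the shifted tableau crystals of Gillespie, Levinson and Purbhoo, and that the braid relations fail for this action. We prove that the action, taken over all shapes, is faithful if and only if $n\leq 3$. In particular, the product of two adjacent shifted crystal reflection operators has infinite order, which answers a question of Rodrigues. For $n\geq 4$, no finite list of relations describes the action: neither its image, the shifted Berenstein--Kirillov group, nor the subgroup generated by the reflection operators is finitely presented. We also show that the shifted Berenstein--Kirillov group maps onto the classical one with elementary amenable kernel, and that its word problem is decidable.
\end{abstract}

\maketitle

\section{Introduction}

Semistandard Young tableaux carry several families of involutions that permute the entries of their weight. The crystal reflection operators of Lascoux and Sch\"utzenberger \cite{LS81} generate a symmetric group. The Bender--Knuth involutions $t_1,\ldots,t_{n-1}$ generate a larger group $\BK_n$, studied by Berenstein and Kirillov \cite{BK95} through its piecewise-linear action on Gelfand--Tsetlin patterns. By work of Chmutov, Glick and Pylyavskyy \cite{CGP20} and of Halacheva \cite{Ha20}, the group $\BK_n$ is the image of the cactus group $J_n$ \cite{HK06} acting on type $A$ crystals by partial Sch\"utzenberger involutions. This action is not faithful for $n\geq3$, because of the relation $(t_1t_2)^6=1$, which amounts to the braid relations. No presentation of $\BK_n$ is known (see \cite{FPR26}).

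For shifted tableaux, a crystal-like structure $\mathcal B(\lambda/\mu,n)$ was constructed by Gillespie, Levinson and Purbhoo \cite{GLP20}. Rodrigues \cite[Theorem 5.7]{Ro20} proved that the partial shifted Sch\"utzenberger involutions $\eta_{p,q}$ give an action of $J_n$ on it, and observed that the reflection operators $\sigma_i=\eta_{i,i+1}$ violate the braid relations. She left open whether $(\sigma_1\sigma_2)^m=1$ holds on all shapes for some $m\geq 1$, and found by computer that such an $m$ would be a multiple of $90$ \cite[Appendix A]{Ro20}. In \cite{Ro21a,Ro21b} she introduced shifted Bender--Knuth involutions $\st_i$ and showed that, on straight shapes, they generate the image of $J_n$. This is the shifted Berenstein--Kirillov group $\SBK_n$. In \cite{Ro21a} she repeated the question on $m$, and asked for relations in $\SBK_n$ that are not consequences of the cactus relations. To our knowledge, it had not been decided for any $n\geq 3$ whether such a relation exists.

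We decide this for every $n$. Our main result, Theorem \ref{teo:main}, states that $J_n$ acts faithfully on the union of the crystals $\mathcal B(\lambda/\mu,n)$ if and only if $n\leq3$. Thus there is no exponent $m$ as above. For $n\geq4$ further relations do exist, and infinitely many are needed: $\SBK_n$ is not finitely presented, and neither is the group $G_n=\langle\sigma_1,\ldots,\sigma_{n-1}\rangle$. Nevertheless, an algorithm decides whether a given word is a relation.

The proof rests on a comparison with type $A$. We show in Theorem \ref{teo:compare} that an element of $J_n$ acts trivially on Young tableaux exactly when it moves all shifted tableaux by a uniformly bounded amount. This gives an exact sequence
$$1\longrightarrow\A_n\longrightarrow\SBK_n\longrightarrow\BK_n\longrightarrow1,$$
in which $\A_n$ acts by piecewise translations of a lattice, and is therefore elementary amenable. Groups of this kind were studied by Bieri and Sach \cite{BiSa22} and by Bieri, Feingold and Studenmund \cite{BFS26}, and the filtration by dimension of support that we use is theirs. We then compute the action on large tableaux with two rows. A theorem of Bieri and Strebel \cite{BiSt78} shows that the resulting formulas, together with the amenability of $\A_n$, rule out a finite presentation.

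The paper is organized as follows. Section \ref{sec2} recalls shifted tableau switching and the groups involved. Section \ref{sec3} compares the shifted and classical Bender--Knuth involutions and proves that $\A_n$ is elementary amenable. Section \ref{sec4} treats tableaux with two rows. In Section \ref{sec5} we prove the main theorem and describe some of the new relations.

\section{Background}\label{sec2}

Our conventions are those of \cite{GLP20,Ro20}, and operators are composed from right to left. A strict partition $\lambda$, with $\ell(\lambda)$ non-zero parts, is padded with zeros and identified with its shifted shape, whose row $r$ occupies the columns $r,\ldots,r+\lambda_r-1$. A \emph{shifted semistandard tableau} is a filling of a skew shifted shape with letters $1'<1<\cdots<n'<n$, weakly increasing along rows and columns, with no unprimed letter repeated in a column and no primed letter repeated in a row. We write $T^j$ for the part of $T$ filled with $j'$ and $j$. Tableaux are always in \emph{canonical form}, meaning that the lowest row of each $T^j$ has no primed entry. The tableaux of shape $\lambda/\mu$ are the vertices of $\mathcal B(\lambda/\mu,n)$, and we put
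$$\T_n:=\bigsqcup_\nu\mathcal B(\nu,n),$$
the union being over all straight shapes. In a tableau of $\T_n$, the part $T^j$ lies in the first $j$ rows.

\subsection{Row words and switching}

A standard skew shifted tableau is determined by its inner shape and its \emph{row word}, whose $k$-th letter is the row containing the entry $k$. A factor $r^c$ of a row word is called a \emph{run}. A standard tableau is a \emph{horizontal strip} if its row word is weakly decreasing, that is, if it has at most one box per column and is numbered from left to right.

The \emph{standardization} of $T^j$ numbers its primed entries from top to bottom, and then its unprimed entries from left to right. We call a standard tableau obtained in this way a \emph{strip}. By the canonical form, a box of $T^j$ is primed exactly when the next box of the strip lies in a lower row. Hence the strip determines $T^j$.

\begin{lema}\label{lem:strip}
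Let $A$ be a strip contained in the first $n$ rows. The boxes of $A$ with entries greater than $n$ form a horizontal strip with no box on the main diagonal.
\end{lema}

\begin{proof}
At most $n-1$ boxes are primed, and the unprimed ones form a horizontal strip. Suppose that $A$ contains $(r,r)$. If it met a lower row, it would contain $(r,r+1)$ and $(r+1,r+1)$. The entry at $(r,r+1)$ would then be unprimed because of its left neighbour, and primed because of its lower one. So $(r,r)$ is the first unprimed box, and its number is at most $n$.
\end{proof}

Let $A$ and $B$ be standard tableaux of shapes $\kappa/\mu$ and $\lambda/\kappa$, with $a$ and $b$ boxes. Their \emph{growth diagram} \cite{TY09} is the following array of strict partitions $\rho_{i,k}$, for $0\leq i\leq a$ and $0\leq k\leq b$. The chains $\rho_{\bullet,0}$ and $\rho_{a,\bullet}$ encode $A$ and $B$. If there are two shapes strictly between $\rho_{i-1,k-1}$ and $\rho_{i,k}$, then $\rho_{i-1,k}$ is the one different from $\rho_{i,k-1}$. Otherwise $\rho_{i-1,k}=\rho_{i,k-1}$. The chains $\rho_{0,\bullet}$ and $\rho_{\bullet,b}$ encode tableaux $\tilde B$ and $\tilde A$, of shapes $\tilde\kappa/\mu$ and $\lambda/\tilde\kappa$. This operation is called \emph{switching}, or infusion, and we denote it by $A\cdot B\rightsquigarrow\tilde B\cdot\tilde A$.

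Consecutive rows, and consecutive columns, of the diagram differ by a \textit{jeu de taquin} slide. Slides commute with standardization. Hence, if $A$ and $B$ are strips, so are all the chains $\rho_{\bullet,k}$ and $\rho_{i,\bullet}$.

On row words, the local rule exchanges two consecutive letters, unless the second box is directly below the first, in which case the word is unchanged. Iterating it, we see that a box in row $s$ commutes with a run,
$$s\cdot r^c\rightsquigarrow r^c\cdot s\qquad\text{and}\qquad r^c\cdot s\rightsquigarrow s\cdot r^c,$$
with the following two exceptions:
\begin{align}
s\cdot r^c&\rightsquigarrow r^{c-1}s\cdot r&&\text{if the last box of the run is directly below the box $s$},\label{eq:slide1}\\
r^c\cdot s&\rightsquigarrow r\cdot r^{k-1}s\,r^{c-k}&&\text{if the box $s$ is directly below the $k$-th box of the run}.\label{eq:slide2}
\end{align}

For ordinary Young diagrams, switching two horizontal strips is the Bender--Knuth involution \cite{BSS96}. That is, $\tilde B$ and $\tilde A$ are horizontal strips and
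\begin{equation}\label{eq:BK}
\tilde\kappa_r=\min(\mu_{r-1},\lambda_r)+\max(\mu_r,\lambda_{r+1})-\kappa_r,\qquad\text{where }\mu_0:=+\infty.
\end{equation}

\begin{lema}\label{lem:horizontal}
Let $A$ and $B$ be horizontal strips of shifted shapes $\kappa/\mu$ and $\lambda/\kappa$, with $\ell(\mu)\geq\ell(\lambda)-1$. Then $\tilde B$ and $\tilde A$ are horizontal strips and, for $r\leq\ell(\mu)$,
$$\tilde\kappa_r=\min(\mu_{r-1}-1,\lambda_r)+\max(\mu_r,\lambda_{r+1}+1)-\kappa_r.$$
\end{lema}

\begin{proof}
Add $r-1$ to the $r$-th part of each shape, for $r\leq\ell(\lambda)$. By the hypothesis on $\mu$, this produces ordinary partitions, and it does not change the boxes of the skew shapes. Now apply \eqref{eq:BK}.
\end{proof}

\subsection{The cactus group and the Berenstein--Kirillov groups}

\begin{defin}[\cite{HK06}]
The \emph{cactus group} $J_n$ has generators $s_{p,q}$, for $1\leq p<q\leq n$, and relations
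\begin{enumerate}
\item $s_{p,q}^2=1$;
\item $s_{p,q}s_{k,l}=s_{k,l}s_{p,q}$, if $[p,q]\cap[k,l]=\emptyset$;
\item $s_{p,q}s_{k,l}=s_{p+q-l,p+q-k}s_{p,q}$, if $[k,l]\subseteq[p,q]$.
\end{enumerate}
\end{defin}

The operator $\eta_{p,q}$ applies the shifted Sch\"utzenberger involution to $T^p\sqcup\cdots\sqcup T^q$: this part is rectified, evacuated and slid back. The \emph{shifted crystal reflection operators} are $\sigma_i=\eta_{i,i+1}$. The \emph{shifted Bender--Knuth involution} $\st_j$ switches the standardizations $A$ and $B$ of $T^j$ and $T^{j+1}$, and takes $\tilde B$ and $\tilde A$ as the strips of the letters $j$ and $j+1$ \cite{Ro21a,Ro21b}. It can equally be defined by the shifted switching of Choi, Nam and Oh \cite{CNO19}.

\begin{teo}[{\cite[Theorem 5.7]{Ro20}, \cite[Proposition 4.3]{Ro21b}}]
The assignment $s_{p,q}\mapsto\eta_{p,q}$ defines an action of $J_n$ on $\mathcal B(\lambda/\mu,n)$. On straight shapes,
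\begin{equation}\label{eq:evac}
\eta_{1,q}=\st_1(\st_2\st_1)\cdots(\st_{q-1}\cdots\st_1).
\end{equation}
\end{teo}

Let $K_n$ be the set of elements of $J_n$ that act trivially on every $\mathcal B(\lambda/\mu,n)$. Rectification identifies each connected component of a skew crystal with a straight one, compatibly with the action \cite{Ro20}. So $K_n$ is the kernel of the action on $\T_n$. We define
$$\SBK_n:=\langle\st_1,\ldots,\st_{n-1}\rangle\quad\text{and}\quad G_n:=\langle\sigma_1,\ldots,\sigma_{n-1}\rangle$$
as groups of permutations of $\T_n$. From \eqref{eq:evac} and $\eta_{p,q}=\eta_{1,q}\eta_{1,q-p+1}\eta_{1,q}$ we get $\SBK_n\cong J_n/K_n$, as well as
\begin{equation}\label{eq:sigma}
\sigma_1=\st_1,\qquad\sigma_2=\st_1\st_2\st_1\st_2\st_1,\qquad\sigma_{i+1}\sigma_i=\eta_{1,i+2}\,\sigma_1\sigma_2\,\eta_{1,i+2}.
\end{equation}
For $k\leq n$, the involutions $\st_1,\ldots,\st_{k-1}$ only involve $T^1\sqcup\cdots\sqcup T^k$, so they generate a copy of $\SBK_k$ in $\SBK_n$.

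Young tableaux of straight shape with entries at most $n$ correspond to \emph{Gelfand--Tsetlin patterns}, the arrays $(\lambda^j_r)_{1\leq r\leq j\leq n}$ of non-negative integers with $\lambda^{j+1}_r\geq\lambda^j_r\geq\lambda^{j+1}_{r+1}$. The classical involution $t_j$ replaces $\lambda^j$ by the shape $\tilde\kappa$ of \eqref{eq:BK}, where $(\mu,\kappa,\lambda)=(\lambda^{j-1},\lambda^j,\lambda^{j+1})$. These involutions generate $\BK_n$, and they satisfy $(t_1t_2)^6=1$ \cite[Corollary 1.1]{BK95}.

\section{A comparison with the classical Bender--Knuth involutions}\label{sec3}

Given $T\in\T_n$, let $\lambda^j$ be the shape of $T^1\sqcup\cdots\sqcup T^j$. Since $T^j$ has at most one box on each diagonal, $\pi(T):=(\lambda^j_r)_{r\leq j}$ is a Gelfand--Tsetlin pattern. For $r<j$, let $p^j_r\in\{0,1\}$ be the number of entries $j'$ in row $r$. The numbers $\lambda^j_r$ and $p^j_r$ determine $T$, and we use them to regard $\T_n$ as a subset of
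$$\Z^{\binom{n+1}2}\times\{0,1\}^{\binom n2}\subseteq\Z^{n^2}.$$
Distances are measured in the maximum norm.

\begin{ex}
The tableau $T$ below has $\lambda^1=(4)$, $\lambda^2=(4,2)$, $\lambda^3=(5,3,1)$, $p^2_1=0$ and $p^3_1=p^3_2=1$. The row words of its letters $2$ and $3$ are $\mathtt{22}$ and $\mathtt{123}$. The first two boxes of the latter commute with the run $\mathtt{22}$, and \eqref{eq:slide2} applies to the third, with $k=1$. Thus $\mathtt{22}\cdot\mathtt{123}\rightsquigarrow\mathtt{122}\cdot\mathtt{32}$, that is,
$$T=\begin{ytableau}1&1&1&1&3'\\ \none&2&2&3'\\ \none&\none&3\end{ytableau}
\ \longmapsto\
\st_2(T)=\begin{ytableau}1&1&1&1&2'\\ \none&2&2&3\\ \none&\none&3\end{ytableau}.$$
\end{ex}

\begin{defin}
A subset of $\Z^D$ is \emph{polyhedral} if it is a finite Boolean combination of sets $\{\varphi\geq0\}$, where $\varphi$ is an affine form with integer coefficients. A map is \emph{polyhedral} if its domain is a finite union of polyhedral sets, on each of which it is affine with integer coefficients.
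\end{defin}

Compositions of polyhedral maps are polyhedral, and so are preimages of polyhedral sets under such maps. The set $\T_n$ is polyhedral. Indeed, it is defined by the following conditions for each $j$: both $\lambda^{j-1}+p^j$ and $\lambda^j$ are strict partitions, the second is obtained from the first by adding at most one box per column, and $p^j_r=1$ only if $\lambda^j/\lambda^{j-1}$ has a box below row $r$.

\begin{prop}\label{prop:poly}
The map $\st_j:\T_n\to\T_n$ is polyhedral, with effectively computable pieces and formulas. Moreover, for all $T\in\T_n$,
$$\|\pi(\st_jT)-t_j\pi(T)\|\leq6n+2.$$
\end{prop}

\begin{proof}
Consider the growth diagram of the strips $A$ and $B$ of the letters $j$ and $j+1$, and put $i_0=\min(a,n)$ and $k_0=\min(b,n)$. We fill it in three steps.
\begin{description}
\item[Step 1] The part $k\leq k_0$ is obtained by moving the first $k_0$ boxes of $B$ through $A$, one at a time.
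\item[Step 2] The part $i\geq i_0$, $k\geq k_0$ is the growth diagram of the chains $(\rho_{i,k_0})_{i\geq i_0}$ and $(\rho_{a,k})_{k\geq k_0}$. By Lemma \ref{lem:strip}, these are horizontal strips with no diagonal box. Hence $\ell(\rho_{i_0,k_0})=\ell(\lambda)$, and Lemma \ref{lem:horizontal} gives the result of switching them.
\item[Step 3] The part $i\leq i_0$, $k\geq k_0$ is obtained by moving $i_0$ boxes through the horizontal strip $(\rho_{i_0,k})_{k\geq k_0}$, one at a time.
\end{description}

Encode a standard tableau with a bounded number of runs by its inner shape and the letters and lengths of its runs. The row words of $A$ and $B$ have fewer than $2n$ runs, whose lengths are linear in the coordinates of $T$. Moving a box through a run is a polyhedral operation, since the conditions in \eqref{eq:slide1} and \eqref{eq:slide2} are linear and the new lengths are affine in the data. Moving a box through a whole word at most triples the number of runs, and this is done at most $2n$ times. Step 2 is polyhedral by its formula, and so are the operations of cutting a word after at most $n$ letters and of concatenating words. Finally, the primes of $\st_jT$ are read from the letters of the non-empty runs of $\tilde B$ and $\tilde A$. So $\st_j$ is a composition of a bounded number of explicit polyhedral maps.

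For the estimate, only the row $\tilde\kappa=\rho_{0,b}$ of the pattern has to be considered. The shapes $\rho_{i_0,k_0}$, $\rho_{a,k_0}$ and $\rho_{i_0,b}$ of Step 2 differ from $\mu$, $\kappa$ and $\tilde\kappa$ by at most $2n$, $n$ and $n$ boxes, respectively. For $r\leq\ell(\lambda)$, Lemma \ref{lem:horizontal} then shows that the two sides of \eqref{eq:BK} differ by at most $2(2n+1)+2n$. For $r>\ell(\lambda)$ both sides vanish.
\end{proof}

\begin{teo}\label{teo:compare}
Let $\mathsf w=\st_{j_1}\cdots\st_{j_l}$ and $w=t_{j_1}\cdots t_{j_l}$. Then $w=1$ in $\BK_n$ if and only if $\|\mathsf wT-T\|$ is bounded on $\T_n$. In particular, $\st_j\mapsto t_j$ defines an epimorphism $\psi:\SBK_n\to\BK_n$.
\end{teo}

\begin{proof}
Formula \eqref{eq:BK} extends each $t_j$ to a Lipschitz, positively homogeneous map on real arrays. By Proposition \ref{prop:poly} and induction on $l$, there is a constant $C$ such that
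\begin{equation}\label{eq:close}
\|\pi(\mathsf wT)-w\pi(T)\|\leq C\qquad\text{for all }T\in\T_n.
\end{equation}
If $w=1$, this bounds $\|\mathsf wT-T\|$, because the coordinates $p^j_r$ lie in $\{0,1\}$.

Conversely, suppose that $\|\mathsf wT-T\|$ is bounded. Let $P$ be any pattern, and let $P_0$ be a pattern with positive entries in which all the inequalities are strict. For $k\geq1$ the pattern $kP+P_0$ has these two properties as well, so it is the image under $\pi$ of a tableau with no primed entries. By \eqref{eq:close}, the difference $w(kP+P_0)-(kP+P_0)$ is bounded independently of $k$. Dividing by $k$ and letting $k\to\infty$, we obtain $wP=P$.
\end{proof}

We put $\A_n:=\ker\psi$. By \eqref{eq:sigma} and $(t_1t_2)^6=1$,
\begin{equation}\label{eq:braid}
(\sigma_i\sigma_{i+1})^3\in\A_n\qquad\text{for }1\leq i\leq n-2.
\end{equation}

\subsection{Piecewise translations}

Let $W$ be the group of permutations $g$ of $\Z^D$ whose \emph{displacement} $\delta_g(x):=g(x)-x$ takes finitely many values, each of them on a polyhedral set. Call a set \emph{$d$-thin} if it is covered by finitely many affine subspaces of dimension at most $d$, so that only the empty set is $(-1)$-thin. The \emph{support} of $g$ is the set of points it moves. Elements of $W$ send $d$-thin sets to $d$-thin sets. Therefore the elements with $d$-thin support form a normal subgroup $W^d$, and
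$$1=W^{-1}\subseteq W^0\subseteq\cdots\subseteq W^D=W.$$
The next lemma is a variant of results in \cite{BiSa22} and \cite[Section 3]{BFS26}. We prove it in the form we need.

\begin{lema}\label{lem:thin}
Let $0\leq d\leq D$ and let $G$ be a finitely generated subgroup of $W^d$. Then $G$ has a subgroup $G^0$ of finite index with $[G^0,G^0]\subseteq W^{d-1}$.
\end{lema}

\begin{proof}
Fix a finite generating set of $G$, closed under inverses, and let $S$ be the union of the supports of the generators. The set $S$ is $G$-invariant. It is covered by affine subspaces $V_1,\ldots,V_s$ of dimension at most $d$, which we may assume to be spanned by integer points. Choose a finite set $\Phi$ of integral affine forms such that each $V_i\cap\Z^D$, and each level set of the displacement of a generator, is a Boolean combination of the sets $\{\varphi\geq0\}$, with $\varphi\in\Phi$.

Write $Y\sim Y'$ if the symmetric difference of $Y$ and $Y'$ is $(d-1)$-thin. Let $\mathcal F$ be the Boolean algebra of those subsets of $S$ that are equivalent to a Boolean combination of the sets $S\cap\{\varphi\geq0\}$. The quotient $\mathcal F/{\sim}$ is finite. We claim that
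\begin{equation}\label{eq:translate}
\{x\in S:\varphi(x+v)\geq0\}\in\mathcal F\qquad\text{for all }\varphi\in\Phi\text{ and }v\in\Z^D.
\end{equation}
It suffices to consider the intersection of this set with one $V_i$. If $\varphi$ is constant on $V_i$, the intersection is empty or equal to $S\cap V_i$. Otherwise, it differs from $S\cap V_i\cap\{\varphi\geq0\}$ only at points where $\varphi$ takes one of finitely many values, and these points of $V_i$ form a $(d-1)$-thin set. This proves \eqref{eq:translate}.

If $g$ is a generator, then
$$g^{-1}\big(S\cap\{\varphi\geq0\}\big)=\bigcup_v\{x\in S:\delta_g(x)=v\text{ and }\varphi(x+v)\geq0\}$$
belongs to $\mathcal F$. So $G$ preserves $\mathcal F$ and acts on $\mathcal F/{\sim}$. Let $G^0$ be the kernel of this action. It has finite index. The identity
\begin{equation}\label{eq:cocycle}
\delta_{gh}(x)=\delta_g(hx)+\delta_h(x)
\end{equation}
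shows, by induction on word length, that the level sets in $S$ of every $\delta_g$, with $g\in G$, belong to $\mathcal F$.

Let $Y$ represent an atom of $\mathcal F/{\sim}$. Outside a $(d-1)$-thin set, $\delta_g$ has a constant value $v_Y(g)$ on $Y$. For $h\in G^0$ we have $hY\sim Y$, so \eqref{eq:cocycle} shows that $v_Y:G^0\to\Z^D$ is a homomorphism. It vanishes on $[G^0,G^0]$. As this holds for each of the finitely many atoms, the elements of $[G^0,G^0]$ have $(d-1)$-thin support.
\end{proof}

Recall that the \emph{elementary amenable} groups form the smallest class that contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions. They have no non-abelian free subgroups.

\begin{cor}\label{cor:amenable}
The groups $\A_n$ and $G_n$ are elementary amenable.
\end{cor}

\begin{proof}
By Lemma \ref{lem:thin}, each $W^d/W^{d-1}$ is a directed union of virtually abelian groups, so $W$ is elementary amenable. Extend the elements of $\A_n$ by the identity outside the polyhedral set $\T_n$. They are polyhedral by Proposition \ref{prop:poly}, and have bounded displacement by Theorem \ref{teo:compare}. Hence $\A_n$ embeds in $W$, with $D=n^2$. By \eqref{eq:braid} and the cactus relations, $\psi(G_n)$ is a quotient of $\mathfrak S_n$. So $G_n\cap\A_n$ has finite index in $G_n$.
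\end{proof}

\section{The action on tableaux with two rows}\label{sec4}

Let $X:=\Z^2\times\{1,-1\}^3$. Given $s=(x,y;\alpha,\beta,\gamma)\in X$, put $(y_1,y_2,y_3,y_4):=(0,x,y,0)$. For every sufficiently large integer $L$, there is a unique tableau $T_L(s)\in\T_4$ with
$$\lambda^j=\big((j+1)L+y_j,\ (j-1)L-y_j\big)\qquad\text{for }1\leq j\leq4,$$
whose first row contains $2'$, $3'$ or $4'$ exactly when $\alpha$, $\beta$ or $\gamma$, respectively, equals $-1$. Indeed, for $j\geq2$ the shape $\lambda^j/\lambda^{j-1}$ consists of two rows of length $L+O(1)$, separated by $L+O(1)$ columns. This tableau has shape $(5L,3L)$ and weight $(2L,2L,2L,2L)$. The row word of a letter $j\geq2$ has the form $\one^p\two^c\one^d$, where $p=1$ if $j'$ occurs and $p=0$ otherwise.

Define three involutions of $X$ by
\begin{equation}\label{eq:X}
\begin{aligned}
\st_1(x,y;\alpha,\beta,\gamma)&=(x,\ y;\ -\alpha,\beta,\gamma),\\
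\st_2(x,y;\alpha,\beta,\gamma)&=\big(\max(y,\tfrac{\alpha+\beta}2)-x,\ y;\ \beta,\alpha,\gamma\big),\\
\st_3(x,y;\alpha,\beta,\gamma)&=\big(x,\ \max(x,\tfrac{\beta+\gamma}2)-y;\ \alpha,\gamma,\beta\big).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:tworow}
For $s\in X$ and $j\in\{1,2,3\}$, we have $\st_jT_L(s)=T_L(\st_js)$ for all large $L$. Consequently, \eqref{eq:X} defines an action of $\SBK_4$ on $X$.
\end{prop}

\begin{proof}
Let $j=1$. We move the boxes of $B=\one^p\two^c\one^d$ through $A=\one^{2L}$, one at a time. A box in the first row never changes the row word of $A$. When its turn comes, the box $(2,2)$ is below the first box of $A$ if $p=1$, and below the second if $p=0$. By \eqref{eq:slide2}, the word of $A$ becomes $\one^{1-p}\two\,\one^{2L-2+p}$. Each further box in the second row is below the first box of the last run, and so it lengthens the run of $\two$'s by one. As $c=L-x$, the last run is not exhausted. Thus $\tilde A=\one^{1-p}\two^c\one^{2L-1-c+p}$, and the only effect of $\st_1$ is to change the sign of $\alpha$.

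Now let $j\in\{2,3\}$. Write $A=\one^pA^*$ and $B=\one^qB^*$, where $A^*$ and $B^*$ are the horizontal strips formed by the unprimed entries. We switch in three steps. First, $\one^q$ moves through $A$ without changing its row word. After this, the inner and outer shapes of $A^*$ have first parts $\mu_1+p+q$ and $\kappa_1+q$. Second, we apply Lemma \ref{lem:horizontal} to $A^*\cdot B^*\rightsquigarrow\tilde B^*\cdot\tilde A^*$. The outer shape of $\tilde B^*$ has first part
$$\lambda_1+\max(\mu_1+p+q,\lambda_2+1)-\kappa_1-q=(j+1)L+O(1),$$
and hence second part $(j-1)L+O(1)$. Third, $\one^p$ moves through $\tilde B^*$. If $p=1$, this box starts in column $jL+O(1)$, far to the right of the second row of $\tilde B^*$, so the exception \eqref{eq:slide1} does not occur.

We conclude that $\tilde B=\one^q\tilde B^*$ and $\tilde A=\one^p\tilde A^*$ as row words. Both $\tilde B^*$ and $\tilde A^*$ meet the second row, so the signs of the letters $j$ and $j+1$ are exchanged. Moreover,
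\begin{align*}
\tilde\kappa_1&=\lambda_1+\max(\mu_1,\lambda_2+1-p-q)-\kappa_1\\
&=(j+1)L+\max(y_{j-1}+y_{j+1},\,1-p-q)-y_j.
\end{align*}
Since $1-p-q$ is half the sum of the two signs, this is \eqref{eq:X}.

Finally, for any word $\mathsf w$ in $\st_1,\st_2,\st_3$ and any $s$, we get $\mathsf wT_L(s)=T_L(\mathsf ws)$ for large $L$. As $T_L(s)$ determines $s$, a word acting trivially on $\T_4$ acts trivially on $X$.
\end{proof}

We write $\ind{P}$ for $1$ if the statement $P$ holds, and for $0$ otherwise.

\begin{lema}\label{lem:sigma}
On $X$ we have $\sigma_1=\st_1$ and
\begin{align*}
\sigma_2(x,y;\alpha,\beta,\gamma)&=\big(x-\beta\ind{y<-\tfrac\alpha2},\ y;\ \alpha,-\beta,\gamma\big),\\
\sigma_3(x,y;\alpha,\beta,\gamma)&=\big(x,\ y-\gamma\ind{x>\tfrac\beta2};\ \alpha,\beta,-\gamma\big).
\end{align*}
In particular,
\begin{equation}\label{eq:wall}
(\sigma_1\sigma_2)^2(x,y;\alpha,\beta,\gamma)=\big(x+\alpha\beta\ind{y=0},\ y;\ \alpha,\beta,\gamma\big).
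\end{equation}
\end{lema}

\begin{proof}
For $\xi\in\frac12+\Z$ and $\epsilon=\pm1$, we have
\begin{equation}\label{eq:half}
\max(0,\xi-\tfrac\epsilon2)-\max(0,\xi+\tfrac\epsilon2)=-\epsilon\ind{\xi>0}.
\end{equation}
The operator $\sigma_2=\st_1\st_2\st_1\st_2\st_1$ changes the sign of $\beta$ and adds $\max(y,-\frac{\alpha+\beta}2)-\max(y,\frac{\beta-\alpha}2)$ to $x$. Its formula follows from \eqref{eq:half}, with $\xi=-\frac\alpha2-y$ and $\epsilon=\beta$.

Next we apply $\eta_{1,4}=\st_1\st_2\st_1\st_3\st_2\st_1$ to $s$. The signs become $(-\gamma,-\beta,-\alpha)$, and the successive new values of the coordinates are
$$x'=\max(y,\tfrac{\beta-\alpha}2)-x,\qquad y'=\max(x',\tfrac{\gamma-\alpha}2)-y,\qquad x''=\max(y',\tfrac{\gamma-\beta}2)-x'.$$
Since $\max(\frac{\gamma-\alpha}2,y+\frac{\gamma-\beta}2)=x+x'+\frac{\gamma-\beta}2$, we obtain
$$x''=\max\big(0,x+\tfrac{\gamma-\beta}2\big)-y.$$
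The cactus relation $\eta_{1,4}\sigma_3=\sigma_1\eta_{1,4}$ shows that $\sigma_3$ preserves $\alpha$, $\beta$ and $x''$, and changes the sign of $\gamma$. It also preserves $x$, as it leaves the letters $1$ and $2$ of a tableau in place. The formula for $\sigma_3$ now follows from \eqref{eq:half}, with $\xi=x-\frac\beta2$ and $\epsilon=\gamma$.

Lastly, $(\sigma_1\sigma_2)^2$ restores the signs and adds $\beta\ind{y<\frac\alpha2}-\beta\ind{y<-\frac\alpha2}=\alpha\beta\ind{y=0}$ to $x$.
\end{proof}

\begin{cor}\label{cor:order}
The order of $\sigma_1\sigma_2$ on $\mathcal B((4L,2L),3)$ tends to infinity with $L$. Hence $\sigma_i\sigma_{i+1}$ has infinite order in $G_n$, for $1\leq i\leq n-2$.
\end{cor}

\begin{proof}
Fix $M$. For large $L$, delete the letter $4$ from the tableaux $T_L(x,0;1,1,1)$, with $1\leq x\leq M$. This gives $M$ distinct tableaux of shape $(4L,2L)$, which lie in one orbit of $\sigma_1\sigma_2$ by \eqref{eq:wall}. The second assertion follows from \eqref{eq:sigma}.
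\end{proof}

\section{The kernel of the cactus group action}\label{sec5}

We can now state the main result.

\begin{teo}\label{teo:main}
Let $n\geq2$, and let $K_n$ be the kernel of the action $s_{p,q}\mapsto\eta_{p,q}$ of $J_n$ on the union of the shifted tableau crystals $\mathcal B(\lambda/\mu,n)$.
\begin{enumerate}
\item The action is faithful if and only if $n\leq3$.
\item If $n\geq4$, then neither $\SBK_n\cong J_n/K_n$ nor $G_n$ is finitely presented. In particular, $K_n$ is not the normal closure of a finite subset of $J_n$.
\item The kernel $\A_n$ of the epimorphism $\SBK_n\to\BK_n$ is elementary amenable, and it is infinite for $n\geq3$. The group $G_n$ is also elementary amenable.
\item There is an algorithm that decides whether a word in the generators of $J_n$ lies in $K_n$.
\end{enumerate}
\end{teo}

Most of the remaining work is in assertion (2). We use two results from group theory. The first is a theorem of Bieri and Strebel \cite[Theorem A]{BiSt78}: if $H$ is finitely presented, $\chi:H\to\Z$ is an epimorphism and $\chi(t)=1$, then $H$ is an HNN extension with stable letter $t$ and a finitely generated base group contained in $\ker\chi$. The second is the standard alternative for actions on trees (see \cite{PV91}): a group without non-abelian free subgroups, acting on a tree without inversions, fixes a vertex or preserves a set of one or two ends.

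\begin{lema}\label{lem:HNN}
Let $H$ be a finitely presented group, let $\chi:H\to\Z$ be a non-zero homomorphism, and let $N$ be a normal subgroup of $H$ without non-abelian free subgroups. Then there are a finitely generated subgroup $C\subseteq\ker\chi$ and an element $t\in H$, with $\chi(t)\neq0$, such that
$$N\cap\ker\chi\subseteq\bigcup_{k\geq0}t^kCt^{-k}.$$
\end{lema}

\begin{proof}
Rescale $\chi$ so that it is onto, and write $H$ as an HNN extension as above, with base $C$. Suppose that one of the two associated subgroups equals $C$. Replacing $t$ by $t^{-1}$ if necessary, we have $C\subseteq tCt^{-1}$, and the union is all of $\ker\chi$.

Suppose now that both associated subgroups are proper. The group $H$ is transitive on the vertices and on the edges of the Bass--Serre tree. Its subgroup $C$ is the stabilizer of a vertex, and fixes no edge at that vertex. So $H$ fixes no end. Since every vertex has degree at least four, $H$ preserves no line either.

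Assume that $N$ fixes no vertex, and let $E$ be the set of ends with finite $N$-orbit. It is non-empty, and it is $H$-invariant because $N$ is normal. Thus $|E|\geq3$, and $N$ preserves a finite set of at least three ends. It then preserves the finite set of centres of the tripods they span, and so it fixes a vertex, a contradiction. Hence $N$ fixes a vertex. By normality it fixes every vertex, and $N\subseteq C$.
\end{proof}

\begin{prop}\label{prop:SBK4}
The group $\SBK_4$ is not finitely presented.
\end{prop}

\begin{proof}
We follow the action \eqref{eq:X} near five rays of $\Z^2$, using the charts
\begin{gather*}
c_1(m,z)=(-m,z),\qquad c_2(m,z)=(m,z),\qquad c_3(m,z)=(m,m-z),\\
c_4(m,z)=(-z,m),\qquad c_5(m,z)=(-z,-m).
\end{gather*}
Put $e=\frac{\alpha+\beta}2$ and $e'=\frac{\beta+\gamma}2$. The involution $\st_1$ does not move $(x,y)$. For fixed $z$ and large $m$, the other two act on $(x,y)$ as follows:
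$$\begin{array}{l|l}
\multicolumn{1}{c|}{\st_2}&\multicolumn{1}{c}{\st_3}\\ \hline
c_1(m,z)\leftrightarrow c_2(m+\max(z,e),z)&c_1(m,z)\leftrightarrow c_1(m,e'-z)\\
c_4(m,z)\leftrightarrow c_3(m+z,z)&c_2(m,z)\leftrightarrow c_3(m,z)\\
c_5(m,z)\leftrightarrow c_5(m,-z-e)&c_5(m,z)\leftrightarrow c_4(m+\max(-z,e'),z)
\end{array}$$
For $f:\Z\to\Z$, let $\Delta f(z):=f(z+1)-2f(z)+f(z-1)$. Let $g\in\SBK_4$, let $i$ be the index of a chart and let $\epsilon\in\{1,-1\}^3$. Composing the entries of the table, we find that
$$g\big(c_i(m,z);\epsilon\big)=\big(c_{i'}(m+f(z),\,\theta z+b);\epsilon'\big)\qquad\text{for each $z$ and all large $m$},$$
where $\theta=\pm1$, $b\in\Z$ and $\Delta f$ has finite support. The data $i'$, $\epsilon'$, $\theta$, $b$ and $f$ are determined by $g$, $i$ and $\epsilon$, because the five rays are distinct. So $\SBK_4$ acts on the finite set of triples $(i,\epsilon,\pm1)$, where $g$ multiplies the last entry by $\theta$.

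Let $H$ be the stabilizer of $(2,(1,1,1),1)$. It has finite index, and for $g\in H$ we may write
$$g(m,z;1,1,1)=\big(m+f_g(z),\ z+\chi(g);\ 1,1,1\big)\qquad\text{for each $z$ and all large $m$}.$$
Here $\chi:H\to\Z$ is a homomorphism, and $f_{gg'}(z)=f_{g'}(z)+f_g(z+\chi(g'))$. For $g\in\ker\chi$, let $S(g)$ be the support of $\Delta f_g$, a finite set. For $g,g'\in\ker\chi$ and $t\in H$, we get
\begin{equation}\label{eq:support}
S(g^{-1}g')\subseteq S(g)\cup S(g')\qquad\text{and}\qquad S(tgt^{-1})=S(g)+\chi(t).
\end{equation}

We need two elements of $H$. The first is $h=(\st_2\st_3)^5$. Starting with all signs equal to $1$, so that $e=e'=1$ throughout, it visits the charts $2,3,4,5,5,4,3,2,1,1,2$. The coordinate $z$ changes twice, to $-z-1$ and then to $z+2$. So $h\in H$ and $\chi(h)=2$. The second is $u=(\sigma_1\sigma_2)^6$. By \eqref{eq:wall} it lies in $\ker\chi$, with $f_u(z)=3\ind{z=0}$, so $S(u)=\{-1,0,1\}$. By \eqref{eq:braid} it lies in $\A_4$.

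Suppose that $\SBK_4$ is finitely presented. Then so is $H$. By Corollary \ref{cor:amenable}, Lemma \ref{lem:HNN} applies to $N=\A_4\cap H$, and gives $C$ and $t$. As $C$ is finitely generated, \eqref{eq:support} shows that the sets $S(g)$, for $g\in C$, lie in a common finite interval. Hence the sets $S(g)$, for $g\in N\cap\ker\chi$, lie in a common half-line. But $h^kuh^{-k}\in N\cap\ker\chi$ and $2k\in S(h^kuh^{-k})$ for every $k\in\Z$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:G4}
The group $G_4$ is not finitely presented.
\end{prop}

\begin{proof}
Let $H$ be the subgroup of $G_4$ that fixes the three signs in Lemma \ref{lem:sigma}. It has finite index. Where $y=0$ and $x<0$, the operators $\sigma_1$ and $\sigma_3$ only change signs, while $\sigma_2$ also adds $-\beta\ind{\alpha=-1}$ to $x$. These rules commute with translations of $x$ and with $(x,\beta)\mapsto(-x,-\beta)$. So there is a homomorphism $\chi:H\to\Z$ such that, for $g\in H$ and $\beta=\pm1$,
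$$g(x,0;1,\beta,1)=(x+\beta\chi(g),0;1,\beta,1)\qquad\text{for all sufficiently negative }x.$$

By \eqref{eq:wall}, the element $u=(\sigma_1\sigma_2)^2\in H$ has $\chi(u)=1$, and it satisfies this formula for every $x\in\Z$. The element $v=(\sigma_2\sigma_3)^2\in H$ has $\chi(v)=0$, since $\alpha$ remains equal to $1$ while it is applied. However, Lemma \ref{lem:sigma} gives
\begin{equation}\label{eq:moved}
v(0,0;1,1,1)=(0,1;1,1,1)\qquad\text{and}\qquad v(0,0;1,-1,1)=(1,0;1,-1,1).
\end{equation}

Suppose that $G_4$, and hence $H$, is finitely presented. By Corollary \ref{cor:amenable}, Lemma \ref{lem:HNN} applies to $N=H$, and gives $C$ and $t$. Let $\beta$ be the sign of $\chi(t)$, and let $R=\{(x,0;1,\beta,1):x\leq-M\}$. For large $M$, the finitely generated group $C$ fixes $R$ pointwise and $t^{-1}R\subseteq R$. Then $t^kCt^{-k}$ fixes $R$ pointwise for all $k\geq0$, and so does $\ker\chi$. But $u^{-\beta M}vu^{\beta M}$ lies in $\ker\chi$ and, by \eqref{eq:moved}, it moves the point $(-M,0;1,\beta,1)$ of $R$. This is a contradiction.
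\end{proof}

\begin{lema}\label{lem:retract}
For $n\geq4$, the group $\SBK_4$ is a retract of a subgroup of finite index in $\SBK_n$, and $G_4$ is a retract of a subgroup of finite index in $G_n$.
\end{lema}

\begin{proof}
For a subset $I\subseteq\{1,\ldots,n\}$ with four elements, let $\iota_I:\T_4\to\T_n$ rename the letters by the increasing bijection onto $I$. If $j$ and $j+1$ are the $k$-th and $(k+1)$-th elements of $I$, then $\st_j\iota_I=\iota_I\st_k$ and $\sigma_j\iota_I=\iota_I\sigma_k$. Otherwise, at most one of the letters $j$ and $j+1$ occurs in $\iota_I(T)$, and both $\st_j$ and $\sigma_j$ merely rename it. For $\sigma_j$, this holds because a tableau on one letter rectifies to a single row. In this case $\st_j\iota_I=\sigma_j\iota_I=\iota_{I'}$, where $I'$ is the image of $I$ under the transposition $(j,j+1)$.

The action on weights gives a homomorphism $\SBK_n\to\mathfrak S_n$. Let $H$ be the preimage of the stabilizer of $\{1,2,3,4\}$. By the identities above, each element of $H$ acts on $\T_4\subseteq\T_n$ as an element of $\SBK_4$, and each element of $H\cap G_n$ acts as an element of $G_4$. Restriction to $\T_4$ gives both retractions.
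\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Finite presentability passes to subgroups of finite index and to retracts. So the first part of (2) follows from Propositions \ref{prop:SBK4} and \ref{prop:G4} and Lemma \ref{lem:retract}. The second part follows because $J_n$ is finitely presented.

In particular, $K_n\neq1$ for $n\geq4$. The group $J_2$ has order two and acts non-trivially on weights. The group $J_3$ is infinite dihedral, generated by $s_{1,2}$ and $s_{1,3}$, so all its proper quotients are finite. Its image is infinite by Corollary \ref{cor:order}, and hence $K_3=1$. This proves (1).

Assertion (3) follows from Theorem \ref{teo:compare}, Corollaries \ref{cor:amenable} and \ref{cor:order}, and \eqref{eq:braid}.

For (4), rewrite the given word as a word $\mathsf w$ in the $\st_j$. By Proposition \ref{prop:poly}, we can compute a description of $\{T\in\T_n:\mathsf wT\neq T\}$ as the set of integer points of a finite union of rational polyhedra. Integer linear programming decides whether this set is empty.
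\end{proof}

Lemma \ref{lem:thin} also shows what some of the new relations look like. Given positive integers $m_0,\ldots,m_{10}$, define $u_0=(s_{1,2}s_{2,3})^3$, $v_0=(s_{2,3}s_{3,4})^3$ and
$$u_{k+1}=[u_k^{m_k},v_k^{m_k}],\qquad v_{k+1}=[u_k^{m_k},v_k^{-m_k}].$$

\begin{cor}\label{cor:relation}
There are effectively computable exponents $m_0,\ldots,m_{10}$ such that $u_{11}$ is a non-trivial element of $K_n$ for every $n\geq4$.
\end{cor}

\begin{proof}
The set $\T_4\subseteq\Z^{10}\times\{0,1\}^6$ is $10$-thin. By \eqref{eq:braid}, $u_0$ and $v_0$ therefore act on it as elements of $W^{10}$. If $u_k$ and $v_k$ act as elements of $W^{10-k}$, then Lemma \ref{lem:thin} gives an $m_k$ for which $u_{k+1}$ and $v_{k+1}$ act as elements of $W^{9-k}$. With these choices $u_{11}$ acts trivially on $\T_4$, and hence on $\T_n$. By Theorem \ref{teo:main}(4), suitable exponents can be found by a search.

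By \cite{BCL24}, the elements $s_{i,i+1}$ of $J_n$ satisfy no relations beyond the consequences of $s_{i,i+1}^2=1$ and the commutation of distant generators. So $s_{1,2}$, $s_{3,4}$ and $s_{2,3}$ generate the free product $(\Z/2\times\Z/2)*\Z/2$. Both factors embed in $\mathfrak S_4$, so the kernel of the map to $\mathfrak S_4$ is free. It contains $u_0$ and $v_0$. These do not commute, as the normal forms of $u_0v_0$ and $v_0u_0$ begin with $s_{1,2}$ and $s_{2,3}$, respectively. Thus they freely generate a free group of rank two. By induction, the same holds for each pair $u_k,v_k$, and so $u_{11}\neq1$.
\end{proof}

\begin{obs}
We have not computed the exponents in Corollary \ref{cor:relation}, and we do not know a short element of $K_4$. Our argument for Theorem \ref{teo:main}(2) depends on the normal subgroup $\A_n$, so it does not decide whether the classical group $\BK_n$ is finitely presented.
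\end{obs}

\end{document}
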